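\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Geodesic tunnels and cone deformations]{Geodesic core tunnels and prescribed cone deformations of compression bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K32, 57K35, 30F40}
\keywords{Kleinian groups, compression bodies, cone manifolds, unknotting tunnels}

\begin{abstract}
Elzenaar showed that attaching a $2$-handle to a compression body can be realised by a path of hyperbolic cone manifolds whose angle grows from $0$ to $2\pi$. We strengthen this in two ways. In general, the conformal structure on the compression end can be held constant, at any point of an open subset of Teichm\"uller space. For the $(1;2)$-compression body, the two endpoints of the path can be chosen arbitrarily in their quasiconformal deformation spaces. To obtain the second statement we prove the conjecture of Lackenby and Purcell that the core tunnel of this compression body is isotopic to a geodesic. Our proof covers every complete hyperbolic structure, geometrically finite or not.
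\end{abstract}
\maketitle

\section{Introduction}
Quasiconformal deformations of a Kleinian group preserve the topology of the quotient manifold. To change the topology continuously one can pass through cone manifolds~\cite{chk}, regarding a cusp as a singularity of angle $0$ and an ordinary geodesic as a singularity of angle $2\pi$.

The general theory covers only part of this picture. Building on Hodgson and Kerckhoff~\cite{hk}, Bromberg~\cite{bromberg} deforms the angle around a short \emph{closed} geodesic through the whole range while fixing the conformal boundary. For singular \emph{lines} in quasi-Fuchsian manifolds, Moroianu and Schlenker~\cite{ms} and Lecuire and Schlenker~\cite{ls} treat angles below $\pi$. Attaching a $2$-handle generally requires a singular line and the whole range of angles. Elzenaar constructed such paths for compression bodies~\cite{elz} and for families of link complements~\cite{elz2} by moving the walls of fundamental domains. In the compression body construction the endpoints are produced along with the path, and the conformal boundary is not controlled. Here we ask how much of this geometry can be chosen in advance.

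\subsection{The main result}
Let $M'$ be an oriented compression body whose compression end $S$ has genus at least $2$, and let $\beta$ be an essential simple closed curve on another end. Form $M$ by attaching a $2$-handle along $\beta$ and capping any resulting sphere. A \emph{cone deformation} is a smooth path of representations $\rho_\theta:\pi_1(M')\to\PSL(2,\C)$, $\theta\in[0,2\pi]$, such that:
\begin{itemize}
\item $\rho_0$ and $\rho_{2\pi}$ are the holonomies of complete hyperbolic structures on $M'$ and $M$ respectively;
\item for $0<\theta<2\pi$, $\rho_\theta$ is the holonomy of a complete hyperbolic cone structure on $M$ with angle $\theta$ along the co-core of the handle (closed up through the ball, if a sphere was capped).
\end{itemize}
All structures live on interiors and respect the orientation. The main theorem of~\cite[Theorem~1.1]{elz} says that a cone deformation exists. We prove the following.

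\begin{thm}\label{thm:main}
Let $M'$, $\beta$ and $M$ be as above.
\begin{enumerate}
\item There are a pants decomposition of $S$ and an $\varepsilon>0$ with the following property. For every $X\in\Teich(S)$ in which the pants curves are shorter than $\varepsilon$, there is a real-analytic cone deformation along which the conformal structure on the compression end is constantly $X$.
\item Suppose that $M'$ is a thickened genus $2$ surface and $\beta$ is non-separating. Choose any geometrically finite structure on $M'$ whose only cusp is $\beta$, and any geometrically finite structure on $M$ without rank $1$ cusps. Then a cone deformation joins the two.
\end{enumerate}
\end{thm}

Part (1) contains Elzenaar's theorem. For the manifolds in part (2), it also proves his conformal rigidity conjecture~\cite[Conjecture~1.7]{elz} on a non-empty open set. We do not prove that conjecture outside this set. Part (2) should be compared with~\cite[Theorem~1.6]{elz}. That statement is worded for an arbitrary structure on $M$, but the constructions given for it end at specially built groups, and the structure on $M'$ is not prescribed.

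\subsection{Relation to unknotting tunnels}
The manifold $M$ in part (2) is the \emph{$(1;2)$-compression body}, a thickened torus with one $1$-handle. The singular arc is its \emph{core tunnel}: the core of the $1$-handle, prolonged to the torus end. This arc is dual to the unique non-separating compressing disc, so its isotopy class does not depend on the handle structure. A singular arc is an embedded geodesic. So the essential step towards part (2) is the following theorem.

\begin{thm}\label{thm:tunnel}
In every complete hyperbolic structure on the $(1;2)$-compression body, the core tunnel is isotopic to a geodesic.
\end{thm}

For geometrically finite structures this was conjectured by Lackenby and Purcell~\cite[Conjecture~1.1]{lp}, who verified many cases using Ford domains. It is the motivating problem of~\cite{elz}, where it remains open as Conjecture~1.3. It is the infinite volume analogue of Adams' question whether unknotting tunnels are geodesic, which has a positive answer for two-cusped manifolds~\cite{adams} and for generic Dehn fillings~\cite{cfp}. The analogous statement with two or more $1$-handles is false, by Burton and Purcell~\cite{bp}.

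We argue as follows. The lifts of the geodesic homotopic to the tunnel are the edges of an abstract tree. If two of them crossed, visual measure from the crossing point would have to be concentrated near both edges in the tree, and we show that this is impossible. The idea of dividing visual measure according to a free product decomposition is due to Culler and Shalen~\cite{cs}; see also~\cite{accs}. We also use Adams' observation~\cite{adams} that a symmetry can force a tunnel to be embedded.

Section~\ref{sec:measures} sets up the measures and Section~\ref{sec:tunnel} proves Theorem~\ref{thm:tunnel}. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:conformal} and~\ref{sec:endpoints}; the first of these is independent of the rest of the paper.

\section{Trees and visual measures}\label{sec:measures}
We use the following known results; see~\cite{maskit,mt} for the classical ones.
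\begin{itemize}
\item (Shimizu.) If a discrete group contains $z\mapsto z+\lambda$, $\lambda\ne0$, and a matrix with lower left entry $c\neq0$, then $|c\lambda|\ge1$.
\item (Ahlfors.) The limit set of a geometrically finite group of infinite covolume has measure zero.
\item (Marden~\cite{marden}.) A homeomorphism of geometrically finite manifolds which matches their cusps induces a quasiconformal conjugacy. Small deformations of a geometrically finite group which keep parabolics parabolic are quasiconformal. The quasiconformal deformation space is covered by the Teichm\"uller space of the conformal boundary (Ahlfors, Bers, Kra, Maskit), so it is connected.
\item (Density~\cite{ns,ohshika}.) Every finitely generated, torsion-free, non-elementary Kleinian group is a limit of discrete, faithful, geometrically finite representations. The convergence can be taken to be strong (\cite{ns}; see also~\cite[\S2]{fps}).
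\end{itemize}
The density theorem is needed only for geometrically infinite structures.

\subsection{The tree of tunnels}
Write points of $\HH^3$ as $(z,h)$ with $h>0$. Let $N=\HH^3/\Gamma$ be a complete structure on the $(1;2)$-compression body. After conjugation, $\Gamma=\Lambda*\langle\gamma\rangle$, where $\Lambda\subset\C$ is a lattice of translations and
\[
\gamma=\begin{bmatrix}p&p^2-1\\1&p\end{bmatrix}.
\]
Let $\tau$ be the geodesic from $\infty$ to $\gamma\infty=p$. Its image $\tau_N$ in $N$ is homotopic to the core tunnel. The possible choices of the free generator $\gamma$ form the set $\Lambda\gamma^{\pm1}\Lambda$, so $\tau_N$ depends only on $N$. Changing this choice and renormalising shifts $p$ by any element of $\frac12\Lambda$. We may therefore assume that
\begin{equation}\label{eq:reduced}
|2p+\lambda|\ge|2p|\qquad(\lambda\in\Lambda).
\end{equation}
Let $m$ be the length of a shortest non-zero vector of $\Lambda$.

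Define half-turns $r(z)=-z$ and $\sigma(z)=p+1/(z-p)$, so that $\gamma=\sigma r$. Conjugation by $r$ inverts $\gamma$ and each element of $\Lambda$. Thus $G=\langle\Gamma,r\rangle$ contains $\Gamma$ with index $2$, and $G=P*\langle\sigma\rangle$ where $P=\langle\Lambda,r\rangle$.

The graph with vertices $G\infty$ and edges $G\tau$ is the Bass--Serre tree of $\Gamma$, viewed as an HNN extension of $\Lambda$. The stabiliser of $\infty$ in $G$ is $P$. Since $\sigma$ reverses $\tau$, the group $G$ acts simply transitively on oriented edges. We need two subgroups and their subtrees:
\[
D=\langle r\rangle*\langle\sigma\rangle,\quad L=D\tau;\qquad
R=\Lambda*\langle\sigma\rangle,\quad J=R\tau.
\]
Here $L$ is the line with vertices $\gamma^k\infty$, and $L\cap J=\tau$. Each edge lies in exactly one translate of $L$ and exactly one translate of $J$. Hence a translate of $L$ and a translate of $J$ share at most one edge. The translates of $L$ through $\infty$ are the lines $L+\lambda$, $\lambda\in\Lambda$.

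\subsection{Wandering sets}
Put $\Phi(y)=1-(1+y^2)^{-1/2}$.

\begin{lem}\label{lem:measure}
There are finitely additive probability measures $\mu_x$, $x\in\HH^3$, defined on all subsets of $G$, such that:
\begin{enumerate}
\item $\mu_{gx}(gA)=\mu_x(A)$ for $g\in G$;
\item the odds $o_x(A)=\mu_x(A)/(1-\mu_x(A))$ satisfy $o_y(A)\ge e^{-2d(x,y)}o_x(A)$;
\item if $A$ meets each coset $\Lambda g$ at most twice, then $\mu_{(z,h)}(A)\le1-\Phi(h/m)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $\Gamma$ is geometrically finite. Let $\Delta$ be a Borel fundamental set for $G$ in the domain of discontinuity. By Ahlfors' theorem its translates partition the sphere up to null sets. Let $\mu_x(A)$ be the visual probability measure of $A\Delta$ seen from $x$. Then (1) is clear.

For (2), use coordinates in which $x=(0,1)$ and $y=(0,e^d)$. The density of visual measure at $y$ relative to that at $x$ increases with $|z|$. So among sets of given measure at $x$, a disc $|z|\le t$ has least measure at $y$. Its odds are $t^2$ at $x$ and $e^{-2d}t^2$ at $y$.

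For (3), let $\lambda$ be a shortest vector. The set $A\Delta$ contains at most two points of almost every $\langle\lambda\rangle$-orbit. Its measure is largest if these are the two points nearest to $z$. They then fill a strip of width $2m$ centred at $z$, whose measure is $m/\sqrt{m^2+h^2}$.

In general, approximate $\Gamma$ by geometrically finite groups. Conjugating by elements which tend to the identity, we can give these the same form as $\Gamma$, with $(p_i,\Lambda_i)\to(p,\Lambda)$. The representations then extend to $G$ and converge. Take the limit of the measures along a non-principal ultrafilter. Properties (2) and (3) pass to the limit. So does (1), because (2) makes the measures equicontinuous in $x$.
\end{proof}

Call $Y\subset G$ \emph{$H$-wandering} if its left translates by the subgroup $H$ are pairwise disjoint. Let $\omega_x(H)$ be the supremum of $\mu_x(Y)$ over such sets.

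An oriented edge $e$ determines a \emph{branch}, namely the set of $g\in G$ for which $g\infty$ lies on the terminal side of $e$. If $e$ starts in a subtree $U$ but is not contained in $U$, we call this a branch \emph{off} $U$. Distinct branches off $U$ are disjoint, so each is wandering for any subgroup preserving $U$. If $U$ and $U'$ are disjoint subtrees, the two ends of the path between them give
\begin{equation}\label{eq:cover}
\text{branches $Y$ off $U$ and $Y'$ off $U'$ with }Y\cup Y'=G.
\end{equation}

\begin{lem}\label{lem:wander}
Let $x=(p,h)$ with $h\ge1$, and put
\[
v=h^2,\qquad u=\frac1{\sqrt{1+v}},\qquad s=\frac{|p|}{\sqrt{|p|^2+v}}.
\]
Then $e^{d(x,\sigma x)}=v$ and $e^{d(x,rx)}=(1+s)/(1-s)$. Moreover
\[
\omega_x(\Lambda)\le\frac m{\sqrt{m^2+4v}},\qquad
\omega_x(R)\le\frac m{\sqrt{m^2+4v}}-u^2,\qquad
\omega_x(D)\le\frac{1+s}2-u^2,
\]
and $\omega_x(\langle k\rangle)\le\tanh\frac12d(x,kx)$ for every $k\in G$ of infinite order.
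\end{lem}
\begin{proof}
Write $T_k=\tanh\frac12d(x,kx)$. Lemma~\ref{lem:measure}(1) and (2) give $|\mu_x(A)-\mu_x(kA)|\le T_k$ for every $A$. Let $Y$ be $\langle k\rangle$-wandering. If $k$ has infinite order, taking $A=\bigcup_{j\ge0}k^jY$ gives $\mu_x(Y)\le T_k$. If $k$ is an involution, taking $A=Y$ gives $\mu_x(Y)\le(1+T_k)/2$.

Next we claim that $\omega_x(H_1*H_2)\le\omega_x(H_1)+\omega_x(H_2)-1$. Enlarge a wandering set to a full set $Y$ of coset representatives for $H_1*H_2$. Let $W_i$ consist of the reduced words not beginning in $H_i$, including the empty word. Then $W_iY$ is $H_i$-wandering, and these two sets have union $G$ and intersection $Y$. This proves the claim.

Finally, the distance formula gives $T_\sigma=1-2u^2$, $T_r=s$, and $T_\lambda=m/\sqrt{m^2+4v}$ for a shortest vector $\lambda$.
\end{proof}

\subsection{The cyclic subgroup}
Put $f^2=p^2-1$ and $\kappa=|p|^2+|f|^2$. For $n\ne0$ we can write
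\[
\gamma^n=\begin{bmatrix}a_n&c_nf^2\\c_n&a_n\end{bmatrix},\qquad c_n\neq0.
\]
The half-turn $\gamma^nr$ has fixed points $(a_n\pm1)/c_n$. Name them $\xi_n$ and $\eta_n$, with $|\xi_n|\le|\eta_n|$. Then
\begin{equation}\label{eq:fixed}
\xi_n\eta_n=f^2,\qquad\gamma^n\infty=\tfrac12(\xi_n+\eta_n),\qquad(\gamma^n\infty)^2=f^2+c_n^{-2}.
\end{equation}

\begin{lem}\label{lem:cyclic}
For $n\ge2$ and $x=(p,h)$,
\[
\kappa\le\frac{|\eta_n|+|\xi_n|}{|\eta_n-\xi_n|}\qquad\text{and}\qquad
\sinh^2\tfrac12d(x,\gamma^nx)\le\frac{h^2+h^{-2}+2\kappa}{|\eta_n-\xi_n|^2}.
\]
\end{lem}
\begin{proof}
Write $p=\cosh\ell$, so that $a_n=\cosh n\ell$. The first inequality has left side $\cosh(2\Re\ell)$ and right side $\frac12(|a_n+1|+|a_n-1|)=\cosh(n\Re\ell)$.

Conjugating by $z\mapsto p+hz$ turns $\gamma^n$ into a matrix with entries $a_n\pm c_np$, $-c_n/h$ and $c_nh$. The sum of their squared moduli is $2\cosh d$, where $d=d(x,\gamma^nx)$. Hence
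\[
4\sinh^2(d/2)=2(|a_n|^2-1)+|c_n|^2(2|p|^2+h^2+h^{-2}).
\]
Now use $|a_n|^2-1\le|c_nf|^2$ and $|c_n|=2/|\eta_n-\xi_n|$.
\end{proof}

\section{The core tunnel is geodesic}\label{sec:tunnel}
\subsection{Embeddedness}
\begin{prp}\label{prp:embedded}
Distinct $G$-translates of $\tau$ are disjoint. Hence $\tau_N$ is embedded.
\end{prp}
\begin{proof}
Suppose that $x=(p,h)$ lies on $g\tau\ne\tau$. The two edges then have no common vertex. Replacing $(x,g)$ by $(\sigma x,\sigma g)$, and $g$ by $g\sigma$, if necessary, we may assume that both $x$ and $g^{-1}x$ have height at least $1$. The situation is now symmetric under $(x,g)\mapsto(g^{-1}x,g^{-1})$. We write $\mu=\mu_x$ and use the notation of Lemma~\ref{lem:wander}.

\step{Step 1: each of $L\cap gL$ and $J\cap gJ$ is empty or a single vertex}
We must show that $g\notin D\cup R$.

If $\gamma$ is loxodromic, conjugate it to $z\mapsto kz$ with $|k|>1$, so that $\tau$ joins $1$ to $k$. Then $\tau$ lies strictly between the hemispheres of radii $1$ and $|k|$ about $0$. If $\gamma$ is parabolic, use the vertical planes $\Re z=0$ and $\Re z=1$ for $z\mapsto z+1$. In both cases the edges $\gamma^j\tau$ of $L$ are disjoint, so $g\notin D$.

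The half-turn $\iota(z)=2p-z$ about $\tau$ inverts $\Lambda$ and commutes with $\sigma$. If $g\in R$, then $(\iota g\iota)g^{-1}$ is a word in $R$ with an even number of letters $\sigma$, so it lies in $\Gamma$. But it is the product of the half-turns about $\tau$ and $g\tau$, so it is non-trivial and fixes $x$. This is impossible.

\step{Step 2: $m>2$}
The distinct vertices $\infty$ and $g\infty$ cannot both lie in $J\cap gJ$. By symmetry we may assume that $g\infty\notin J$. Then \eqref{eq:cover} gives $\omega_x(R)+\omega_x(g\Lambda g^{-1})\ge1$. If $m\le2$, Lemma~\ref{lem:wander} bounds the first term by $u-u^2\le1/4$ and the second by $1/\sqrt2$, a contradiction.

\step{Step 3: $|p|\le1$, and $|\eta_n|\ge m/2$ for some $n\ge1$}
Suppose that $|p|>1$. By Step~2 and \eqref{eq:reduced}, the $P$-translates of the closed disc $|z-p|\le1$ are disjoint. By ping-pong, the circle $|z-p|=1$ separates the vertices on one side of $\tau$ from those on the other. Translate this circle to an edge lying between $\tau$ and $g\tau$. It then separates the endpoints of $\tau$ from those of $g\tau$, so these geodesics cannot meet.

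Now suppose that every $\xi_n$ and $\eta_n$ with $n\ge1$ lies in $B=\{|z|<m/2\}$. Conjugating by $r$ gives the same for $n\le-1$. The closed half-space over $\hat\C\setminus B$ is convex and misses the axis of $\gamma^nr$, also at infinity. It is therefore disjoint from its image under this half-turn. So $\gamma^n(\hat\C\setminus B)\subset B$ for all $n\neq0$. The discs $B+\lambda$ are disjoint. By ping-pong, every vertex reached from $\infty$ by a path starting along $L+\lambda$ lies in $B+\lambda$.

Since $gL\ne L$, the edge path from $\tau$ to $g\tau$ changes from one translate of $L$ to another at some vertex. Move that vertex to $\infty$ by an element of $G$. The two crossing edges then project vertically into different discs $B+\lambda$, a contradiction.

From now on we have $s\le u$ and $|f|^2\le2$.

\step{Step 4: every branch off $L$ has measure less than $1/2$}
Suppose that $Y$ is such a branch with $\mu(Y)\ge1/2$. Write $Y=\gamma^jY_0$, where $Y_0$ leaves $L$ at $\infty$. Let $E$ be the branch of $\tau$ oriented away from $\infty$, so that $Y_0=kE$ with $k\in P\setminus\{1,r\}$. Put
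\[
F=G\setminus(E\cup rE\cup Y_0\cup rY_0),\qquad Z=F\sqcup Y\sqcup rY,\qquad a=h/m.
\]
The set $E$ is $P$-wandering, and two of $1,r,k,rk$ lie in each coset of $\Lambda$ in $P$. So $G\setminus F$ meets each coset $\Lambda g'$ at most twice, and Lemma~\ref{lem:measure}(3) gives $\mu(F)\ge\Phi(a)$.

The set $F\cup Y_0\cup rY_0$ consists of those $g'$ for which the vertex of $L$ nearest to $g'\infty$ is $\infty$. It is therefore $\langle\gamma\rangle$-wandering. Since $rY=\gamma^{-j}rY_0$, so is $Z$. Both $F$ and $Z$ are $r$-invariant.

\step{Step 4a: a lower bound for $m|p|$}
Write $F=F'\sqcup rF'$ with $\mu(F')\ge\mu(F)/2$. Then $F'\sqcup Y$ is $D$-wandering, and Lemma~\ref{lem:wander} gives
\begin{equation}\label{eq:first}
\Phi(a)\le s-2u^2\le u-2u^2\le\tfrac18 .
\end{equation}
In particular $s>0$, $u<1/2$, $v>3$ and $\sqrt{1+a^2}\le8/7$. The last bound gives
\begin{equation}\label{eq:quad}
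\Phi(a)=\frac{a^2}{1+a^2+\sqrt{1+a^2}}\ge\frac{49}{120}\cdot\frac v{m^2}.
\end{equation}
We claim that $s-2u^2\le|p|^2v/62$. As $|p|^2=vs^2/(1-s^2)$, this says that
\[
\psi(s):=\frac{2u^2}s+\frac{v^2s}{62(1-s^2)}\ge1.
\]
If $v\ge9$, the AM--GM inequality gives $\psi^2\ge8v^2/(62(1+v))>1$. If $v\le9$, then $\psi'\le-2+(1+v)(2+v)/62<0$ on $(0,u]$. It then suffices to check that $\psi(u)\ge1$, that is,
\[
62u^3(1-2u)\le1-u^2 .
\]
The left side is largest at $u=3/8$, where it is below $0.82<1-0.42^2$. For $0.42\le u\le1/2$ it is below $0.74$, while the right side is at least $0.75$. This proves the claim. Combining it with \eqref{eq:first} and \eqref{eq:quad} gives
\begin{equation}\label{eq:mp}
m\ge m|p|>5.
\end{equation}

\step{Step 4b: a power of $\gamma$ with small displacement}
Take $n$ as in Step~3. Since $|\eta_1|\le|p|+1\le2<m/2$, we have $n\ge2$. Put $t=|\xi_n/\eta_n|=|f|^2/|\eta_n|^2$, so that $t<1/3$. By Lemma~\ref{lem:cyclic} and \eqref{eq:mp},
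\[
\frac{1+t}{1-t}\ge\kappa\ge2|p||f|=2|p||\eta_n|\sqrt t\ge5\sqrt t.
\]
The concave function $5\sqrt t(1-t)-1-t$ is positive at $1/20$ and at $1/3$. Hence $t<1/20$. We also have
\[
h^2+h^{-2}+2\kappa\le(h+h^{-1})^2+\frac{4t}{1-t}\le\frac{(h+h^{-1})^2}{1-t}.
\]
Put $b=1/\sinh\frac12d(x,\gamma^nx)$. Lemma~\ref{lem:cyclic} now gives $b\ge\frac12(0.95)^{3/2}m/(h+h^{-1})$, and so
\begin{equation}\label{eq:ab}
ab\ge\frac{0.46\,v}{1+v},\qquad b\ge\frac{2.3\sqrt v}{1+v}.
\end{equation}

\step{Step 4c: the contradiction}
By Lemma~\ref{lem:measure}(2), $o_x(rY)\ge(1-s)^2/(1+s)^2$. Equivalently, $\mu(rY)\ge\frac12-s/(1+s^2)$. Thus
\[
\mu(Z)\ge\Phi(a)+1-\frac u{1+u^2}\ge\frac35.
\]
The same lemma then gives $\mu(\sigma Z)\ge3/(3+2v^2)$. Since $\sigma Z=\gamma Z$ and $n\ge2$, the disjoint union $Z\sqcup\sigma Z$ is $\langle\gamma^n\rangle$-wandering. By Lemma~\ref{lem:wander} its measure is at most $1-\Phi(b)$. Therefore
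\begin{equation}\label{eq:second}
\Phi(a)+\Phi(b)\le\frac{\sqrt{1+v}}{2+v}-\frac3{3+2v^2}.
\end{equation}
The right side is below $2/5$, so $a,b<\sqrt2$. On $(0,\sqrt2]$ the function $\Phi(y)$ is increasing and convex in $\log y$. Consequently $\Phi(a)+\Phi(b)\ge\Phi(a_*)+\Phi(b_*)$ whenever
\[
a_*\le b_*\le\max(a,b)\qquad\text{and}\qquad a_*b_*\le ab.
\]
By \eqref{eq:ab}, the pairs in the following table satisfy these conditions; in the last row use $\max(a,b)\ge\sqrt{ab}$. For the last column, evaluate the first term on the right of \eqref{eq:second} at the left end of the interval and the second term at the right end.
\[
\begin{array}{c|c|c|c}
v&(a_*,b_*)&\Phi(a_*)+\Phi(b_*)&\text{right side of \eqref{eq:second}}\\\hline
{[3,4]}&(0.37,\ 0.92)&>0.326&<0.315\\
{[4,5]}&(0.43,\ 0.85)&>0.319&<0.317\\
{[5,6]}&(0.47,\ 0.80)&>0.314&<0.310\\
{[6,8]}&(0.547,\ 0.72)&>0.311&<0.308\\
{[8,\infty)}&(0.63,\ 0.63)&>0.307&<0.300
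\end{array}
\]
Every row contradicts \eqref{eq:second}. This completes Step~4.

By symmetry, branches off $gL$ also have measure less than $1/2$. So by \eqref{eq:cover} and Step~1, the lines $L$ and $gL$ meet in exactly one vertex.

\step{Step 5: the case $m^2\le15$}
For $v\ge1$ we have
\[
(15+4v)(v+3)^2-60(v+1)^2=(v-3)^2(4v+3)+12(4-v)>0.
\]
This says that $\sqrt{15/(15+4v)}<\frac12+u^2$. So $\omega_x(R)<1/2$, and likewise $\omega_x(gRg^{-1})<1/2$. By \eqref{eq:cover}, $J$ meets $gJ$.

The edge path $\tau=e_0,e_1,\dots,e_j=g\tau$, where $j\ge2$, thus lies in both $L\cup gL$ and $J\cup gJ$. Write $\{L,J\}=\{U,U'\}$ with $e_1\not\subset U$. Then $e_1,\dots,e_j$ lie in $gU$. It follows that $e_{j-1}\not\subset gU'$, so $e_0,\dots,e_{j-1}$ lie in $U'$. As $gU$ and $U'$ share at most one edge, $j=2$.

Move $e_1$ to $\tau$, in such a way that its neighbour on a common translate of $L$ is attached at $\infty$. The crossing edges become $r\tau$ and $\sigma(\tau+\lambda)$ for some $\lambda\ne0$. The first is vertical over $-p$, and the second joins $p$ to $p+1/\lambda$. They can meet only if $|2p\lambda|<1$. Since $c_2=2p$, this contradicts Shimizu's lemma.

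\step{Step 6: the case $m^2>15$}
Move the common vertex of $L$ and $gL$ to $\infty$. The lines become $L+\lambda_1$ and $L+\lambda_2$ with $\lambda_1\ne\lambda_2$. The crossing point has horizontal distance at least $m/2$ from one of $\lambda_1$ and $\lambda_2$. By symmetry and a translation, we may assume that this is $\lambda_1$ and that $\lambda_1=0$.

So $x$ has been moved by an element of $D$ to a point $(z,H)$ with $|z|\ge m/2>|p|$. This point lies on an edge with endpoints $z_j=\gamma^j\infty$ and $z_{j+1}=\gamma^{j+1}\infty$, and that edge is not vertical. In the original position, this means that the common vertex is not an endpoint of $\tau$. In particular $\infty\notin gL$.

One of $z_j,z_{j+1}$ has modulus at least $m/2$, and $z_{-n}=-z_n$. By \eqref{eq:fixed}, $|\xi_n|+|\eta_n|\ge m$ for some $n\ge2$. Also $|\eta_n-\xi_n|^2\ge(|\xi_n|+|\eta_n|)^2-4|f|^2$. Lemma~\ref{lem:cyclic} therefore gives $\kappa\le(1-8/15)^{-1/2}<3/2$. Hence $|f|^2\le(\kappa+1)/2<5/4$.

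Write $z=(1-y)z_j+yz_{j+1}$, so that $H^2=y(1-y)|z_j-z_{j+1}|^2$. The images of $(z,H)$ under $\gamma^{-j}$ and $\gamma^{-j-1}$ have heights $(1-y)/(|c_j|^2H)$ and $y/(|c_{j+1}|^2H)$. These heights are $h$ and $1/h$ in some order. By \eqref{eq:fixed},
\[
|z|^2+H^2=(1-y)|z_j|^2+y|z_{j+1}|^2\le|f|^2+H(h+h^{-1}).
\]
Maximising over $H$ gives
\[
15<m^2\le4|z|^2\le4|f|^2+(h+h^{-1})^2<7+v+v^{-1}.
\]
Thus $v>7.8$ and $m^2<2v$. It follows that $s<0.34$ and $\omega_x(\Lambda)\le1/\sqrt3$.

Lemma~\ref{lem:wander} at $g^{-1}x$ gives $\omega_x(gDg^{-1})\le\max_{u'}\bigl(\frac{1+u'}2-u'^2\bigr)=\frac9{16}$. Apply \eqref{eq:cover} to $\{\infty\}$ and $gL$. We obtain a $P$-wandering set $Y$ with $\mu(Y)\ge7/16$. Then $o_x(rY)\ge\frac79(0.66/1.34)^2>\frac16$, so $\mu(rY)>1/7$. The set $Y\sqcup rY$ is $\Lambda$-wandering and has measure greater than $\frac7{16}+\frac17>1/\sqrt3$. This is the final contradiction.
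\end{proof}

\subsection{Proof of Theorem~\ref{thm:tunnel}}
We use the Ehresmann--Thurston principle~\cite[\S I.1.7]{ceg} in the following relative form. Its usual proof, which patches equivariant developing maps over a finite cover, applies equally to charts in the closed ball $\HH^3\cup\hat\C$.

\begin{lem}\label{lem:ET}
Let a complete hyperbolic $3$-manifold, together with its conformal boundary, be cut along a compact surface $\Sigma$ into a compact piece $K$ and a piece $V$. Let $\rho'$ be a representation of $\pi_1(K)$. Let $V'$ be a complete cone manifold with frontier $\Sigma$ whose developing map near $\Sigma$ is $\rho'$-equivariant. If $\rho'$ and this map are close enough to the original ones, then $V'$ extends to a complete cone structure on $K\cup V'$. On $K$ this structure has holonomy $\rho'$ and is close to the original one.
\end{lem}

For example, a rank $1$ cusp has a neighbourhood $V=\{(\Im z)^2+h^2\ge C\}/\langle z\mapsto z+1\rangle$. A nearby generator with real trace is conjugate, by an element near the identity, to $z\mapsto e^\alpha z+(e^\alpha-1)/\alpha$ with $\alpha$ small and real or imaginary. If $\alpha\ne0$ is real, we take for $V'$ the corresponding piece of the quotient solid torus; this \emph{opens} the cusp. If $\alpha=i\theta$, we take the corresponding piece of hyperbolic space with a cone line of angle $\theta$; this attaches a singular $2$-handle.

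\begin{proof}[Proof of Theorem~\ref{thm:tunnel}]
Let $V_N$ be a regular neighbourhood of the union of a rank $2$ horocusp and the embedded geodesic $\tau_N$. Call $N$ \emph{good} if the closure of $N\setminus V_N$ is homeomorphic to $S\times[0,\infty)$. In that case $\tau_N$ is the core tunnel of a handle structure, which is what we must prove.

If $|p|>1$ and $m>2$, the isometric spheres of $\gamma^{\pm1}$ and their translates are disjoint, and the Ford domain shows that $N$ is good~\cite{lp}. Any geometrically finite $N$ without rank $1$ cusps is joined to such an example by a smooth path of quasiconformal deformations. Along this path the truncated geodesics are embedded, by Proposition~\ref{prp:embedded}. So they form an isotopy, and $N$ is good.

Next, a strong limit $N$ of good manifolds $N_i$ is good. Indeed, choose a submanifold $W\subset N$ containing $V_N$ in its interior, whose complement is a product neighbourhood of the genus $2$ end. For large $i$, strong convergence gives a nearly isometric embedding of $W$ minus the horocusp into $N_i$, and this extends over the horocusp. Since $\tau_N$ is embedded, after a small isotopy the embedding takes $\tau_N$ to $\tau_{N_i}$ and $V_N$ to $V_{N_i}$. The image of $\partial W$ is a genus $2$ surface separating the ends of $S\times(0,\infty)$. It projects to $S$ with degree one, so it is incompressible, and hence isotopic to a level surface~\cite{waldhausen}. Thus $W\setminus V_N$ is a product, and $N$ is good.

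Now let $N$ be geometrically finite with $k$ rank $1$ cusps. Their squared traces define a holomorphic map from the $3$-dimensional space of parameters $(p,\Lambda)$ to $\C^k$. By Marden's theorem, its fibre through $\Gamma$ is locally the quasiconformal deformation space, of dimension $3-k$. So the map is open at $\Gamma$, and an arbitrarily small perturbation makes all these squared traces real and greater than $4$. Opening the cusps with Lemma~\ref{lem:ET} exhibits $N$ as a strong limit of geometrically finite manifolds without rank $1$ cusps. Hence $N$ is good.

By the density theorem, every remaining $N$ is a strong limit of geometrically finite manifolds, and so is good.
\end{proof}

\section{Deformations with constant conformal structure}\label{sec:conformal}
We prove Theorem~\ref{thm:main}(1). Following~\cite{elz}, we build the cone manifolds out of triangle groups with a varying angle. We glue the pieces by plumbing, as in Kra~\cite{kra}, and solve for the plumbing parameters.

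\subsection{Building blocks}
A \emph{block} is a complete cone manifold with a distinguished part of its conformal boundary, identified with a thrice-marked sphere. Each marked point has a \emph{weight} $\nu\in[0,1]$. It is a cusp if $\nu=0$, a regular point if $\nu=1$, and otherwise the end of a singular line of angle $2\pi\nu$. A local coordinate $\zeta$ centred at the marked point is \emph{adapted} if the developing map is a M\"obius image of $(\zeta^\nu-1)/\nu$, read as $\log\zeta$ when $\nu=0$. A small circle $|\zeta|=\delta$ then bounds a totally geodesic disc, possibly with a cusp or a cone point. This disc cuts a half-space off the block.

Put $\nu=\theta/2\pi$. We use two types of block.

\step{Type A, with weights $(\nu,\nu,1)$}
This is hyperbolic space with one cone line of angle $\theta$, or its quotient by one parabolic if $\theta=0$. The developing map of the sphere is $(w^\nu-1)/\nu$. The marked points are $0,\infty,1$, with adapted coordinates $w$, $1/w$ and $(w^\nu-1)/\nu$.

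\step{Type B, with weights $(0,0,\nu)$}
This is the double of the polyhedron
\[
Q_\theta=\bigl\{(z,h):0\le\Re z\le1,\ \cos^2(\theta/4)\,(|z|^2+h^2)\ge\Re(e^{-i\theta/2}z)\bigr\}.
\]
The distinguished sphere is the double of the lower triangle at infinity. This triangle has vertices $\infty$, $1+i\tan(\theta/4)$ and $0$, with angles $0$, $0$ and $\theta/2$. For $\theta<2\pi$ the block is a Fuchsian cone manifold. For $\theta=2\pi$ the polyhedron is a slab and the triangle is the whole strip beneath it.

\begin{lem}\label{lem:adapted}
In both types, adapted coordinates can be chosen to depend holomorphically on $\nu$ in a complex neighbourhood of $[0,1]$. For small $\delta$, independent of $\nu\in[0,1]$, the three half-spaces are disjoint.
\end{lem}
\begin{proof}
For type A this is clear from the formulae. For type B, uniformise the sphere with the cusps at $w=\pm1$ and the third point at $w=0$. The developing map is a Schwarz triangle map, with Schwarzian derivative
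\[
\mathcal S(w)=\frac2{(1-w^2)^2}+\frac{1-\nu^2}{2w^2(1-w^2)}.
\]
It is therefore a ratio of solutions of $\phi''+\frac12\mathcal S\phi=0$. At $\pm1$, Frobenius' method gives a ratio equal to $\log(w\mp1)$ plus a function holomorphic in $(w,\nu)$. Its exponential is an adapted coordinate.

At $0$ there are solutions $w^{(1\pm\nu)/2}g_{\pm\nu}(w)$ with $g_\nu(0)=1$. Since $\mathcal S$ is even, we can take $g_\nu$ even. The denominators in its recursion are then $2k(2k+\nu)$, so $g_\nu$ is holomorphic for $|\nu|<2$. The coordinate $\zeta=w(g_\nu/g_{-\nu})^{1/\nu}$ is adapted, and its singularity at $\nu=0$ is removable.

In $Q_\theta$, the half-space at $\infty$ is $\Im z<-C$ with $C$ large, and the half-space at $0$ is a small Euclidean half-ball. The third is the image of the first under the reflection of $Q_\theta$ exchanging the two cusps. This reflection preserves the half-ball, and its mirror lies over $\Im z\ge-1$. Disjointness follows, uniformly in $\theta$.
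\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
Write $M'$ as the union of the products $\Sigma\times I$, one for each non-compression end $\Sigma$, and a thickened connected graph. The graph has one univalent vertex on each product and is otherwise trivalent. It is absent if $M'$ is itself a product. Assign blocks as follows.
\begin{itemize}
\item Each trivalent vertex gets a block of weights $(1,1,1)$.
\item Each torus gets a type A block whose first two marked points are paired with each other. Its weights are $(\nu,\nu,1)$ if the torus contains $\beta$, and $(0,0,1)$ otherwise.
\item Cut every other $\Sigma$ into pants. If $\beta\subset\Sigma$, make $\beta$ a pants curve with different pants on its two sides, and give these two pants type B blocks of weights $(0,0,\nu)$. All remaining pants get weights $(0,0,0)$. If the graph is present, insert a block of weights $(0,0,1)$ along a curve other than $\beta$, and attach the graph at its third point.
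\end{itemize}
The marked points are now paired, with equal weights in each pair. The pairs index a pants decomposition of $S$. Let $X_0$ be the noded surface obtained by pinching it.

For each pair choose $q_j$ with $0<|q_j|<\delta^2$. Cut off the two half-spaces at radius $|q_j|^{1/2}$, and glue by $\zeta\zeta'=q_j$. This map is M\"obius in the developing charts, so it extends to an isometry of the two totally geodesic discs. The resulting cone manifold is complete. Indeed, two cutting discs in a block are at positive distance unless they share a cusp, and at cusps the gluings match horospheres of equal circumference.

For $\theta<2\pi$, deleting the singular line from a truncated block gives the same topological piece as for $\theta=0$. So the complement of the singular set is the interior of $M'$. Restoring the singular set attaches the $2$-handle along $\beta$, together with the capping ball in the torus case. The truncated blocks have constant topological type for $0<\theta\le2\pi$. Hence at $2\pi$ we obtain a non-singular complete structure on $M$.

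The compression end is the surface $\Psi(\nu,q)$ obtained by plumbing the distinguished spheres. For any choice of local coordinates at the nodes, plumbing parameters are holomorphic coordinates near $X_0$ on the base of its universal deformation~\cite{hubbardkoch}. The non-singular part of this base is an open subset of $\Teich(S)$ modulo twists about the pants curves. It contains every surface on which these curves are short enough.

By Lemma~\ref{lem:adapted}, $\Psi$ is holomorphic in $(\nu,q)$. Also $\Psi(\nu,0)=X_0$, and $\partial_q\Psi(\nu,0)$ is invertible. The implicit function theorem and the compactness of $[0,1]$ give a neighbourhood $\mathcal U$ of $X_0$ and an analytic function $q(\nu,X)$ such that
\[
\Psi(\nu,q(\nu,X))=X\qquad(\nu\in[0,1],\ X\in\mathcal U).
\]
If $X$ is non-singular, no $q_j$ vanishes. Twists about the pants curves extend over $M'$, so we may choose continuous branches of $\log q_j$ which give $X$ its prescribed marking. The holonomy of the cone manifold is the monodromy of the resulting projective structure on $X$. This depends analytically on $\nu$, and it is the required cone deformation. \qed

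\section{Deformations with prescribed endpoints}\label{sec:endpoints}
We prove Theorem~\ref{thm:main}(2), so $S$ now has genus $2$. We construct one cone deformation and then move its endpoints.

\subsection{An explicit deformation}\label{sec:explicit}
Take the circular-arc quadrilateral with vertices $\pm1,\pm i$ which has the symmetries of the square and all angles equal to $\theta/4$. The planes through its sides bound a polyhedron. For $\theta<2\pi$ this is the union of the normal lines to a regular hyperbolic quadrilateral. For $\theta=2\pi$ it is the chimney over a Euclidean square. Truncate it at each vertex $i^j$ by the plane which is orthogonal to the two adjacent faces and whose boundary passes through $\frac9{10}i^j$.

Glue two copies in the pattern of a chessboard modulo its colour-preserving translations. That quotient is a torus with two vertices, so the truncation faces form two totally geodesic discs of cone angle $\theta$. Glue these discs to each other, sector to sector, so that the result is orientable. This attaches a $1$-handle and joins the two singular rays through its core. We obtain a complete cone structure on $M$, singular along the core tunnel.

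At $\theta=0$ we obtain a geometrically finite structure on $M'$ whose only cusp is $\beta$. At $\theta=2\pi$ we obtain a geometrically finite structure on $M$ without rank $1$ cusps. All the planes depend smoothly on $\theta\in[0,2\pi]$, and hence so does the holonomy. This is a cone deformation.

By Marden's theorem, each of its endpoints is joined to the corresponding prescribed structure by a smooth path of quasiconformal deformations. Fix these two paths.

\subsection{Moving the endpoint at angle $0$}
Write $\pi_1(S)=\langle x_1,x_2,\beta,x_3\mid[x_1,x_2][\beta,x_3]\rangle$. At a discrete faithful representation the pair $x_1,x_2$ is non-elementary, so the commutator map is a submersion there. The images of $\beta$ and $x_3$ can therefore be varied freely. In particular $\tr^2\beta$ is a submersion near our first path.

By Lemma~\ref{lem:ET} and compactness, this path has a neighbourhood in which every representation with $\tr^2\beta=4\cos^2(\theta/2)$, for small $\theta>0$, is the holonomy of a cone structure of the required type. Using the submersion, modify the deformation on a short interval $[0,\delta]$ so that it starts at the prescribed structure and runs alongside the path, always with $\tr^2\beta=4\cos^2(\theta/2)$. The result is again a cone deformation.

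\subsection{Moving the endpoint at angle $2\pi$}
Here the rank $2$ cusp must open into a hyperbolic cone torus. We arrange this by varying the curvature of the horotorus, a familiar device in the regeneration of Euclidean cone structures (compare~\cite{porti}).

For small $\epsilon\ge0$, the metric $|dz|/(1-\epsilon|z|^2)$ has curvature $-4\epsilon$. Its orientation-preserving isometries form the group $I_\epsilon$ of unimodular matrices $\left[\begin{smallmatrix}a&b\\\epsilon\bar b&\bar a\end{smallmatrix}\right]$. Given $c=(c_1,c_2,c_3)\in\C^3$, let $r_j\in I_\epsilon$ be the half-turn about $c_j$. Put
\[
\beta_\theta(z)=e^{i\theta}z,\qquad r_4=r_3r_2r_1\beta_\theta,\qquad r_5(z)=1/z,\qquad r_6=\beta_\theta r_5.
\]
The trace of $r_4$ is $2\Re(ae^{i\theta/2})$, where $a$ is the upper left entry of $r_3r_2r_1$. When $\epsilon=0$ we have $a=\pm i$. So $r_4$ is a half-turn for a unique smooth function $\theta(c,\epsilon)$ near $2\pi$.

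We then have six half-turns with $r_1\cdots r_6=1$. They represent the orbifold group of the hyperelliptic quotient of $S$, and so they define a representation $\rho_{c,\epsilon}$ of $\pi_1(S)$. At $\epsilon=0$ its image is generated by the translations $r_1r_2$ and $r_2r_3$ together with $r_5r_1$. Every marked group $\Lambda*\langle\gamma\rangle$ occurs in this way, for a value of $c$ which is unique up to sign. Hence our second path lifts to the parameters $c$.

The deformation of Section~\ref{sec:explicit} also lies smoothly in this family near $2\pi$. To see this, place a singular edge on the axis from $0$ to $\infty$ and its truncation face on the unit hemisphere. Then $r_1,\dots,r_4$ are the half-turns about the midpoints of the four edges of the chessboard, and after a rotation $r_5$ gives the gluing of the discs. We carry this marking along the path.

\begin{lem}\label{lem:regenerate}
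Let $c^0$ be a point of the path. For $(c,\epsilon)$ near $(c^0,0)$ with $\epsilon>0$, the representation $\rho_{c,\epsilon}$ is the holonomy of a complete cone structure on $M$ with angle $\theta(c,\epsilon)$ along the core tunnel. Moreover $\partial\theta/\partial\epsilon<0$ at $(c^0,0)$.
\end{lem}
\begin{proof}
Let $N$ be the manifold at $(c^0,0)$, with its conformal boundary. Let $V$ be the union of a horocusp $\{h\ge h_0\}/\Lambda$ and a thin tube about $\tau_N$. By Theorem~\ref{thm:tunnel} the tube is embedded, and the complementary compact piece $K$ is $S\times[0,1]$. Thus $\rho_{c,\epsilon}$ is a perturbation of the holonomy of $K$. We construct a matching $V'$.

The horotorus modulo its involution is a Euclidean sphere with four cone points of angle $\pi$, and with one marked point where the tunnel meets it. Perturb its developing map to be equivariant for the new $r_1,\dots,r_4$, using cone discs about the five points and the Ehresmann--Thurston principle elsewhere. This gives a nearby cone sphere of curvature $-4\epsilon$ with angles $\pi,\pi,\pi,\pi,\theta(c,\epsilon)$. By Gauss--Bonnet, $2\pi-\theta$ is $4\epsilon$ times its area. This proves the last assertion.

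Let $T$ be the torus which double covers this sphere. For $y$ in the universal cover of its non-singular part, let $A_y\in I_\epsilon$ take $0$ to the developed image of $y$. Develop $T\times[h_0,\infty)$ by
\[
(y,h)\longmapsto A_y(0,h).
\]
This does not depend on the choice of $A_y$. For $\epsilon=0$ it describes the horocusp. For $\epsilon>0$ it gives normal coordinates about the $I_\epsilon$-invariant plane $|z|^2+h^2=1/\epsilon$. So it defines a complete cone metric with two singular rays.

Both rays develop into the axis of $\beta_\theta$, one directly and the other after applying $r_5$. Join them by a tube of cone angle $\theta$ about the segment $1/h_0\le h\le h_0$. The resulting $V'$ has holonomy $\rho_{c,\epsilon}$, and its developing map near the frontier tends to that of $V$ as $(c,\epsilon)\to(c^0,0)$. Lemma~\ref{lem:ET} completes the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
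By Lemma~\ref{lem:regenerate} and compactness, $(c,\theta)$ are coordinates on a neighbourhood of the second path. Every point of this neighbourhood with $\theta<2\pi$ is the holonomy of a cone structure of the required type. On a short interval $[2\pi-\delta,2\pi]$, replace the function $c(\theta)$ of our deformation by a smooth one which runs alongside the path and ends at the prescribed structure. Both endpoints are now as required.
\end{proof}

\end{document}
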